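\documentclass[11pt]{article}

\usepackage[noline,ruled,noend,linesnumbered]{algorithm2e}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{FVthm}{Feldman--Vondr\'ak junta theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\E}{E}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cube}{\{0,1\}^n}

\title{Testing submodularity by cubing Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blais and Bommireddi proved that a property of functions $f : \cube \to [0,1]$ whose members are close to $k$-juntas in $\ell_2$ distance can be tested with $2^{O(k \log k)}/\epsilon^{10}$ queries. They deduced that submodularity is testable in every $\ell_p$ distance with a number of queries independent of $n$.

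We give a short proof of their theorem. Our tester repeats a single three-query experiment, and its analysis needs only Parseval's identity, the birthday bound and Hoeffding's inequality. The tester is nonadaptive and makes $2^{O(k)}\epsilon^{-6}\log(1/\epsilon)$ queries. The same proof lowers the cost of testing XOS and self-bounding functions from doubly to singly exponential in $\mathrm{poly}(1/\epsilon)$.
\end{abstract}

\section{Introduction}

A property tester evaluates an unknown function at a few points and must tell whether the function has a given property or is far from all functions that do. For many properties of Boolean functions, the number of points can be made independent of the number of variables. Linearity~\cite{BLR93}, being a junta~\cite{FKRSS04}, and having a small formula or decision tree~\cite{DLMORSW07} are well-known examples.

This paper concerns functions $f : \cube \to [0,1]$ in the $\ell_p$ testing model of Berman, Raskhodnikova and Yaroslavtsev~\cite{BRY14}, where ``far'' refers to the $\ell_p$ norm under the uniform distribution. Blais and Bommireddi~\cite{BB17} found a general sufficient condition for constant-query testability in this model. Our purpose is to give a simpler proof of their result.

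\subsection{Testing classes of valuation functions}

The motivating examples come from algorithmic game theory, where $f(x)$ is what an agent would pay for the bundle of goods with indicator vector $x$. Write $a_+ = \max\{a,0\}$, and let $x \oplus e_i$ be $x$ with its $i$th bit flipped. The function $f$ is
\begin{description}
\item[Submodular] when $f(x \wedge y) + f(x \vee y) \le f(x) + f(y)$ for all $x$ and $y$;
\item[XOS] (or fractionally subadditive) when it is a maximum of linear forms $\sum_i w_i x_i$ with non-negative weights; and
\item[Self-bounding] when $\sum_i \big(f(x) - f(x \oplus e_i)\big)_+ \le f(x)$ for all $x$.
\end{description}
Additive, coverage, unit demand, OXS and gross substitutes valuations are standard subclasses of the submodular functions; see~\cite{LLN06,FV16}.

In Hamming distance, testing submodularity of real-valued functions is expensive. For small constant $\epsilon$, Seshadhri and Vondr\'ak~\cite{SV14} gave a tester with $2^{O(\sqrt n \log n)}$ queries, and Palit and Yoshida~\cite{PY26} recently showed that $2^{\Omega(\sqrt n)}$ are needed. In $\ell_1$ distance, Feldman and Vondr\'ak~\cite{FV16} obtained a bound logarithmic in $n$. Blais and Bommireddi removed the dependence on $n$ for every $p$, and Haris and Palit~\cite{HP26} have since done so for $k$-submodularity. We recover the result of~\cite{BB17}, without the logarithmic factors in its exponent.

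\begin{thm}
\label{thm:submodular}
Let $0 < \epsilon \le 1$ and $p \ge 1$. Submodularity can be $\epsilon$-tested in the $\ell_p$ model with $2^{O(1/\epsilon^{\max\{2,p\}})}$ nonadaptive queries. So can every property that contains only submodular functions, including the five subclasses named above.
\end{thm}

For the other two classes, the bound in~\cite{BB17} is $2^{2^{\tilde O(1/\epsilon^{\max\{2,p\}})}}$. One of the two exponentials can be dropped.

\begin{thm}
\label{thm:others}
Let $0 < \epsilon \le 1$ and $p \ge 1$. The XOS and self-bounding properties can each be $\epsilon$-tested in the $\ell_p$ model with $2^{O(1/\epsilon^{\max\{4,2p\}})}$ nonadaptive queries.
\end{thm}

\subsection{Testing real-valued functions by learning up to relabeling}

The method of testing by implicit learning, due to Diakonikolas et al.~\cite{DLMORSW07}, rests on the observation that a tester need not know the names of the variables that matter. Blais and Bommireddi carried this method over to $\ell_2$ distance. Their main theorem~\cite[Theorem~1.3]{BB17} is the following statement with $\epsilon/10^6$ in place of $\epsilon/4$, with $2^{O(k\log k)}/\epsilon^{10}$ queries, and with an adaptive tester. As in their paper, a property is always closed under permuting the variables.

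\begin{thm}
\label{thm:general}
Let $0 < \epsilon < \frac12$ and $k \ge 1$. Let $\calP$ be a property of functions $\cube \to [0,1]$ each of whose members is within $\ell_2$ distance $\epsilon/4$ of a $k$-junta. Then $\calP$ can be $\epsilon$-tested in the $\ell_2$ model with $2^{O(k)}\epsilon^{-6}\log(1/\epsilon)$ nonadaptive queries.
\end{thm}

Our proof uses only two features of a $k$-junta: its Fourier expansion has degree at most $k$, and it has at most $2^k$ terms. So we prove Theorem~\ref{thm:general} as the case $d = k$, $s = 2^k$ of the next statement. A \emph{$(d,s)$-polynomial} is a real function on $\cube$ with at most $s$ non-zero Fourier coefficients, all on sets of size at most $d$.

\begin{thm}
\label{thm:sparse}
Let $0 < \epsilon \le 1$ and let $d,s$ be positive integers. Let $\calP$ be a property of functions $\cube \to [0,1]$ each of whose members is within $\ell_2$ distance $\epsilon/4$ of a $(d,s)$-polynomial. Then $\calP$ can be $\epsilon$-tested in the $\ell_2$ model with $2^{O(d)} s^3 \epsilon^{-6}\log(2s/\epsilon)$ nonadaptive queries.
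\end{thm}

\subsection{Overview of the proofs}

\paragraph{The algorithm.}
The obvious way to eliminate $n$ is to hash the variables into a constant number of buckets and give all variables in a bucket the same value. The resulting inputs are far from uniformly distributed, so $\ell_2$ closeness to a junta says little about the values of $f$ on them. We therefore hash a different function,
\[
F = \sum_{S \subseteq [n]} 2^{-|S|} \hat f(S)^3 \chi_S .
\]
Three queries to $f$ give an unbiased estimate of $F$ at any point. Moreover, for \emph{every} bounded $f$, the function $F$ is close to a junta at \emph{every} point. Hashing thus has almost the same effect on $F$ as permuting its variables. The tester estimates the low-degree coefficients of the hashed $F$, together with $\|f\|_2^2$, and accepts if some member of $\calP$ fits these numbers.

\paragraph{The analysis.}
Lemma~\ref{lem:learn} shows that some relabeling of $f$ probably fits the estimates. Lemma~\ref{lem:identify} shows that a member of $\calP$ is close to every other function that fits the same estimates. Completeness and soundness follow at once.

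The proof in~\cite{BB17} has four parts that have no counterpart here. It analyzes a multi-round search for the influential buckets, and it decouples the samples from the outcome of that search. It also treats functions far from juntas separately, through a lemma from~\cite{BWY15} that rests on a theorem about $t$-intersecting families, and it takes a union bound over discretized juntas.

\paragraph{Sources of the ideas.}
The three-query experiment is H{\aa}stad's noisy version~\cite{Has01} of the linearity test of~\cite{BLR93}, whose analysis by cubes of Fourier coefficients is from~\cite{BCHKS96}. The closest earlier work is by De, Mossel and Neeman~\cite{DMN19}, who estimate the distance of a Boolean function to $k$-juntas and learn a best junta up to a permutation. They use the same operator $f \mapsto F$, with other noise rates, and the same observation that cubing makes the small coefficients negligible pointwise. They combine it with random restrictions and dictatorship tests to simulate oracles for individual coordinates, and later tolerant junta testers~\cite{ITW21,NP24} build on those oracles. Random partitions of the variables go back to~\cite{FKRSS04}, and queries that are constant on each part appear in~\cite{CGM11}. Hashing was used to estimate Fourier coefficients without locating them in~\cite{GOSSW11,WY13}. The step we add is to hash the variables of $F$ and read off all its low-degree coefficients at once, so that no coordinate ever has to be isolated.

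\subsection{Discussion and open problems}

Our theorems, like those of~\cite{BB17}, are about query complexity. The last step of the tester is a search through $\calP$ that costs no queries, and we make no claim about its running time.

Learning submodular functions to error $\epsilon$ requires a number of queries exponential in a power of $1/\epsilon$~\cite{FKV13}. Can they nevertheless be tested with $\mathrm{poly}(1/\epsilon)$ queries? Our method also leaves untouched the question in~\cite{BB17} about subadditive functions, which need not be close to polynomials of bounded degree.

\section{Preliminaries}
\label{sec:prelims}

We write $\calF_n$ for the set of functions $\cube \to [0,1]$. Norms and inner products are taken with respect to the uniform distribution. For $y \in \cube$ and any map $\pi : [n] \to [n]$, let $y \circ \pi = (y_{\pi(1)},\ldots,y_{\pi(n)})$. The \emph{relabeling} of $f$ by a permutation $\sigma$ of $[n]$ is the function $f^\sigma(y) = f(y \circ \sigma)$.

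\subsection{Property testing}

A \emph{property} is a set $\calP \subseteq \calF_n$ closed under relabeling. An \emph{$\epsilon$-tester} for $\calP$ in the $\ell_p$ model is a randomized algorithm with query access to $f \in \calF_n$ that does each of the following with probability at least $\frac23$: it accepts if $f \in \calP$, and it rejects if $\|f - g\|_p \ge \epsilon$ for all $g \in \calP$. It is \emph{nonadaptive} if it picks all its queries before seeing any answer.

\begin{fact}[see~\cite{BRY14}]
\label{fact:lp}
An $\epsilon^{\max\{1,p/2\}}$-tester in the $\ell_2$ model is an $\epsilon$-tester in the $\ell_p$ model.
\end{fact}

\begin{proof}
If $|u| \le 1$ everywhere, then $\|u\|_2 \ge \|u\|_p$ for $p \le 2$, and $\|u\|_2^2 \ge \|u\|_p^p$ for $p \ge 2$.
\end{proof}

We use Hoeffding's inequality in this form: the average of $q$ independent copies of a $[-1,1]$-valued random variable differs from its mean by more than $\tau$ with probability at most $2e^{-q\tau^2/2}$.

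\subsection{Fourier coefficients and juntas}

Let $\chi_S(x) = (-1)^{\sum_{i \in S} x_i}$ and $\hat f(S) = \langle f, \chi_S\rangle$, so that $f = \sum_S \hat f(S)\chi_S$; see~\cite{ODo14}. By Parseval's identity, $\sum_S \hat f(S)^2 = \|f\|_2^2 \le 1$ for $f \in \calF_n$. Relabeling permutes the coefficients: $\widehat{f^\sigma}(\sigma(S)) = \hat f(S)$.

A \emph{$k$-junta} is a function that depends only on the variables in some set $J$ of size at most $k$. Its coefficients vanish unless $S \subseteq J$, so it is a $(k,2^k)$-polynomial.

\section{Testing by learning up to relabeling}
\label{sec:main}

For $f \in \calF_n$ and $S \subseteq [n]$, put
\[
c_f(S) = 2^{-|S|}\hat f(S)^3 .
\]
Given $d$, $s$ and $\epsilon$ as in Theorem~\ref{thm:sparse}, we fix the parameters
\[
\gamma = \frac{\epsilon}{4\sqrt s}, \qquad
\tau = \frac{\gamma^3}{6 \cdot 2^d}, \qquad
m = \lceil 3\tau^{-6} \rceil, \qquad
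q = \big\lceil 2\tau^{-2} \ln\big(24(m+1)^d\big) \big\rceil .
\]

\begin{defn}
A function $g \in \calF_n$ \emph{fits} the numbers $\nu$ and $(b(S))_{S \subseteq [n],\, |S| \le d}$ if
\[
\big|\nu - \|g\|_2^2\big| \le \tau
\qquad\text{and}\qquad
|b(S) - c_g(S)| \le 3\tau \quad\text{whenever } |S| \le d .
\]
\end{defn}

We prove Theorem~\ref{thm:sparse} by analyzing the \textsc{Cube Tester}, given as Algorithm~\ref{alg:cube}.

\begin{algorithm}[ht]
If $n \le m$, let $\pi$ be the identity on $[n]$; otherwise draw $\pi : [n] \to [m]$ uniformly at random\;
\For{$t = 1,\ldots,q$}{
Draw $x^{(t)}, \tilde x^{(t)}, y^{(t)} \in \cube$ independently and uniformly\;
Draw $z^{(t)} \in \cube$ with independent bits, each equal to $1$ with probability $\frac14$\;
$A_t \gets f(x^{(t)})\, f(\tilde x^{(t)})\, f\big(x^{(t)} \oplus \tilde x^{(t)} \oplus z^{(t)} \oplus (y^{(t)} \circ \pi)\big)$\;
}
$\nu \gets \frac1q \sum_t f(x^{(t)})^2$\;
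For each $S \subseteq [n]$ with $|S| \le d$, set $b(S) \gets \frac1q \sum_t A_t\, \chi_S(y^{(t)})$ if $S \subseteq [m]$, and $b(S) \gets 0$ otherwise\;
Accept if some $g \in \calP$ fits $(\nu,b)$; otherwise reject\;
\caption{\textsc{Cube Tester}$(\calP,d,s,\epsilon)$}
\label{alg:cube}
\end{algorithm}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:sparse}}

There are two lemmas. The first makes no assumption about the input.

\begin{lemma}
\label{lem:learn}
For every $f \in \calF_n$, with probability at least $\frac23$ some relabeling $f^\sigma$ fits the numbers $(\nu,b)$ computed by the \textsc{Cube Tester}.
\end{lemma}

The second is deterministic.

\begin{lemma}
\label{lem:identify}
Suppose that $f,g \in \calF_n$ fit the same $(\nu,b)$, and that $g$ is within $\ell_2$ distance $\epsilon/4$ of a $(d,s)$-polynomial. Then $\|f - g\|_2 < \epsilon$.
\end{lemma}

We prove them in Sections~\ref{sec:learn} and~\ref{sec:identify}. Assuming them for now, let $\calP$ be as in Theorem~\ref{thm:sparse}.

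\begin{claim}[Completeness]
If $f \in \calP$, the tester accepts with probability at least $\frac23$.
\end{claim}

\begin{proof}
The relabeling given by Lemma~\ref{lem:learn} lies in $\calP$ and fits $(\nu,b)$.
\end{proof}

\begin{claim}[Soundness]
If $\|f - g\|_2 \ge \epsilon$ for all $g \in \calP$, the tester rejects with probability at least $\frac23$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:learn}, with probability at least $\frac23$ some $f^\sigma$ fits $(\nu,b)$. Since $\calP$ is closed under relabeling, $\|f^\sigma - g\|_2 \ge \epsilon$ for all $g \in \calP$. By Lemma~\ref{lem:identify}, no $g \in \calP$ then fits $(\nu,b)$.
\end{proof}

The tester is nonadaptive and makes $3q = O(\tau^{-2} d \log(1/\tau))$ queries. Since $\tau^{-2} = O(4^d s^3 \epsilon^{-6})$, this is $2^{O(d)} s^3\epsilon^{-6}\log(2s/\epsilon)$, which proves Theorem~\ref{thm:sparse}. Taking $d = k$ and $s = 2^k$ gives Theorem~\ref{thm:general}. \qed

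\subsection{Proof of Lemma~\ref{lem:learn}}
\label{sec:learn}

Let $F = \sum_T c_f(T)\chi_T$. Draw $x,\tilde x,z$ as in the algorithm, and note that $\E[\chi_T(z)] = 2^{-|T|}$. Expanding the third factor below in the Fourier basis gives, for every $w \in \cube$,
\begin{equation}
\label{eq:hastad}
\E\big[f(x) f(\tilde x) f(x \oplus \tilde x \oplus z \oplus w)\big]
= \sum_T \hat f(T) \cdot \hat f(T) \cdot \hat f(T) \cdot 2^{-|T|}\chi_T(w) = F(w).
\end{equation}

\paragraph{$F$ is pointwise close to a junta.}
Call $T$ \emph{heavy} if $2^{-|T|}|\hat f(T)| > \tau$, and let $H$ be the union of the heavy sets. There are at most $\tau^{-2}$ heavy sets by Parseval's identity, and each has $|T| < 2^{|T|} < 1/\tau$. Hence $|H| \le \tau^{-3}$. A set $T \not\subseteq H$ is not heavy, so $|c_f(T)| \le \tau \hat f(T)^2$. Therefore, whenever $w$ and $w'$ agree on $H$,
\begin{equation}
\label{eq:junta}
|F(w) - F(w')| \le 2\sum_{T \not\subseteq H} |c_f(T)| \le 2\tau \sum_T \hat f(T)^2 \le 2\tau .
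\end{equation}

\paragraph{Hashing acts like a relabeling.}
The map $\pi$ fails to be injective on $H$ with probability at most $\binom{|H|}{2}/m \le \frac16$. Fix a $\pi$ that is injective on $H$. It takes values in $[n]$, so some permutation $\sigma$ of $[n]$ agrees with it on $H$. Then $y \circ \pi$ and $y \circ \sigma$ agree on $H$ for every $y$. Also $F(y \circ \sigma) = \sum_S c_{f^\sigma}(S)\chi_S(y)$. So~\eqref{eq:junta} gives, for every $S \subseteq [n]$,
\begin{equation}
\label{eq:bias}
\Big| \E_y\big[F(y \circ \pi)\chi_S(y)\big] - c_{f^\sigma}(S) \Big|
= \Big| \E_y\big[\big(F(y \circ \pi) - F(y \circ \sigma)\big)\chi_S(y)\big] \Big| \le 2\tau .
\end{equation}

\paragraph{The estimates are accurate.}
With $\pi$ fixed, the mean of $b(S)$ is $\E_y[F(y \circ \pi)\chi_S(y)]$. For $S \subseteq [m]$ this follows from~\eqref{eq:hastad}. For $S \not\subseteq [m]$ both quantities are zero, because $y \circ \pi$ does not depend on $y_j$ for $j > m$. The mean of $\nu$ is $\|f\|_2^2 = \|f^\sigma\|_2^2$.

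Apart from the $b(S)$ that are set to zero, there are at most $(m+1)^d + 1$ estimates, and each is an average of $q$ independent copies of a $[-1,1]$-valued variable. By Hoeffding's inequality, they are all within $\tau$ of their means except with probability at most $4(m+1)^d e^{-q\tau^2/2} \le \frac16$. In that case $f^\sigma$ fits $(\nu,b)$, by~\eqref{eq:bias}. The two failure probabilities add up to at most $\frac13$. \qed

\subsection{Proof of Lemma~\ref{lem:identify}}
\label{sec:identify}

Since $f$ and $g$ fit the same numbers, $\|f\|_2^2 - \|g\|_2^2 \le 2\tau$, and $|\hat g(S)^3 - \hat f(S)^3| \le 2^d \cdot 6\tau = \gamma^3$ whenever $|S| \le d$. To undo the cubes, we use the following implication for real $u$ and $v$:
\begin{equation}
\label{eq:cubes}
|u^3 - v^3| \le \gamma^3 \quad\Longrightarrow\quad |u(u-v)| \le 3\gamma^2 .
\end{equation}
Indeed, if $|u| \le \gamma$, then $|v| \le 2\gamma$ and the bound is immediate. If $|u| > \gamma$, it follows from
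\[
\gamma^3 \ge |u-v|\,(u^2 + uv + v^2) \ge \tfrac34 u^2 |u-v| \ge \tfrac34 \gamma\, |u(u-v)| .
\]

Let $\calS$ be the Fourier support of a $(d,s)$-polynomial within distance $\epsilon/4$ of $g$, and let $h = \sum_{S \in \calS} \hat g(S)\chi_S$. By Parseval's identity, $\|g - h\|_2 \le \epsilon/4$. By~\eqref{eq:cubes},
\[
\langle h, g - f\rangle = \sum_{S \in \calS} \hat g(S)\big(\hat g(S) - \hat f(S)\big) \le 3s\gamma^2 .
\]
Put $D = \|f - g\|_2$. Using the Cauchy--Schwarz inequality on the last term below, we get
\[
D^2 = \|f\|_2^2 - \|g\|_2^2 + 2\langle h, g - f\rangle + 2\langle g - h, g - f\rangle
\le 2\tau + 6s\gamma^2 + \tfrac{\epsilon}{2} D .
\]
Here $6s\gamma^2 = \frac38\epsilon^2$ and $2\tau \le \gamma^2 \le \frac1{16}\epsilon^2$. Thus $D^2 < \frac12\epsilon^2 + \frac12\epsilon D$, which forces $D < \epsilon$. \qed

\section{Applications}
\label{sec:applications}

It remains to approximate valuation functions by juntas or polynomials, which was done in earlier work. The result used in~\cite{BB17} is the following.

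\begin{FVthm}[\cite{FV16}]
Let $0 < \delta < \frac12$. Every submodular $g \in \calF_n$ is within $\ell_2$ distance $\delta$ of an $O(\delta^{-2}\log(1/\delta))$-junta. Every self-bounding $g \in \calF_n$ is within $\ell_2$ distance $\delta$ of a $2^{O(1/\delta^2)}$-junta.
\end{FVthm}

Together with Theorem~\ref{thm:general} and Fact~\ref{fact:lp}, this already gives all the bounds for valuation functions in~\cite{BB17}. Theorem~\ref{thm:sparse} gives better ones. For submodular functions it also lets us replace the junta theorem by an easier result of Feldman, Kothari and Vondr\'ak. We prove that result in Appendix~\ref{app:tree}, so the proof of Theorem~\ref{thm:submodular} is self-contained.

\begin{prop}[\cite{FKV13}]
\label{prop:tree}
Let $0 < \delta < 1$ and $d = 8\lceil 2/\delta^2\rceil$. Every submodular $g \in \calF_n$ is within $\ell_2$ distance $\delta$ of a $(d,4^d)$-polynomial.
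\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:submodular}]
Proposition~\ref{prop:tree} with $\delta = \epsilon/4$ and Theorem~\ref{thm:sparse} give an $\ell_2$ tester with $2^{O(1/\epsilon^2)}$ queries for any property of submodular functions. Fact~\ref{fact:lp} handles the other values of $p$.
\end{proof}

For the next proof we need the standard formula for total influence,
\begin{equation}
\label{eq:total}
\sum_S |S|\, \hat g(S)^2 = \tfrac14 \E_x \sum_i \big(g(x) - g(x \oplus e_i)\big)^2 = \tfrac12 \E_x \sum_i \big(g(x) - g(x \oplus e_i)\big)_+^2 .
\end{equation}
We also need a way to combine two approximations. Suppose $g$ is within $\epsilon/6$ of a junta on a set $J$ of size $k$, and also within $\epsilon/6$ of a polynomial of degree $d$. Keeping only the Fourier terms of $g$ with $S \subseteq J$ and $|S| \le d$ gives a $(d,(k+1)^d)$-polynomial. By Parseval's identity, its distance from $g$ is at most $\sqrt2\,\epsilon/6 < \epsilon/4$.

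\begin{proof}[Proof of Theorem~\ref{thm:others}]
Every XOS function $g$ is self-bounding: if $\sum_i w_i x_i$ is a form attaining the maximum at $x$, then $(g(x) - g(x \oplus e_i))_+ \le w_i x_i$ for each $i$. So let $g \in \calF_n$ be self-bounding. The right side of~\eqref{eq:total} is then at most $\frac12$, so $g$ is within $\epsilon/6$ of a polynomial of degree $d = \lceil 18/\epsilon^2\rceil$. By the junta theorem, $g$ is also within $\epsilon/6$ of a $k$-junta with $k = 2^{O(1/\epsilon^2)}$. Hence Theorem~\ref{thm:sparse} applies with $s = (k+1)^d = 2^{O(1/\epsilon^4)}$, and Fact~\ref{fact:lp} completes the proof.
\end{proof}

Sharper approximations can be substituted in the same way. Feldman and Vondr\'ak~\cite{FV15} show that, for $\ell_2$ error $\delta$, submodular functions in $\calF_n$ need only degree $O(\delta^{-4/5}\log(1/\delta))$, while XOS functions need only degree $O(1/\delta)$ and $2^{O(1/\delta)}$ variables. With these bounds and the junta theorem, Theorem~\ref{thm:sparse} gives $\ell_2$ testers with $2^{\tilde O(1/\epsilon^{4/5})}$ queries for submodularity and $2^{O(1/\epsilon^2)}$ queries for XOS.

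\appendix

\section{Missing proof from Section~\ref{sec:applications}}
\label{app:tree}

The argument below is that of~\cite{FKV13}, which builds on a decomposition of Gupta, Hardt, Roth and Ullman~\cite{GHRU11}. It is not needed for Theorems~\ref{thm:general} and~\ref{thm:sparse}.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $r = \lceil 2/\delta^2\rceil$, so that $d = 8r$. Write $\partial_i g(x)$ for the change in $g$ when the $i$th bit of $x$ goes from $0$ to $1$. By submodularity, $\partial_i g$ is non-increasing in $x$. We grow a decision tree whose nodes are subcubes $\{x : u \le x \le v\}$, using the following rules.
\begin{enumerate}
\item[(a)] If some free coordinate $i$ has $\partial_i g(u) > 1/r$, read $x_i$, and call the answer $1$ a \emph{gain}.
\item[(b)] Otherwise, if some free $i$ has $\partial_i g(v) < -1/r$, read $x_i$, and call the answer $0$ a \emph{gain}.
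\item[(c)] Otherwise, stop.
\end{enumerate}

Along a path, $u$ only increases and the set of free coordinates only shrinks, so all steps of type (a) come before all steps of type (b). In a step of type (a), a gain raises $g(u)$ by more than $1/r$, and the other answer leaves $u$ unchanged. The same holds for $v$ in a step of type (b). So every path has fewer than $2r$ gains. On a uniform input, each step is a gain with probability $\frac12$ regardless of the past. By Chebyshev's inequality, the probability of reaching depth $8r$ is therefore at most $\Pr[\mathrm{Bin}(8r,\frac12) < 2r] \le \frac1{2r}$.

Now restrict $g$ to a subcube where the tree stops. There $|\partial_i g| \le 1/r$ for every free $i$, by monotonicity of $\partial_i g$. If $x$ is constant on a set $I$ of free coordinates, and $x'$ is $x$ with these bits flipped, then flipping them one at a time and using submodularity gives
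\[
\sum_{i \in I} \big(g(x) - g(x \oplus e_i)\big) \le g(x) - g(x') \le 1 .
\]
Treating the zeros and the ones of $x$ separately, we get $\sum_{i \text{ free}} (g(x) - g(x \oplus e_i))_+ \le 2$. The left side of~\eqref{eq:total} is an upper bound on the variance, so the variance of $g$ on this subcube is at most $\frac12 \cdot \frac1r \cdot 2 = \frac1r$.

Cut the tree at depth $d$, and let $h$ equal the mean of $g$ on each leaf. Then $\|g - h\|_2^2 \le \frac1r + \frac1{2r} \le \delta^2$. The tree has at most $2^d$ leaves, and the indicator of each is a $d$-junta. Hence $h$ is a $(d,4^d)$-polynomial.
\end{proof}

\end{document}
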